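\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\gn}{G_{\rm N}}

\begin{document}

\title{Generalized Uncertainty Principle, Preferred Frames, and the Classical Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical limit of the Generalized Uncertainty Principle (GUP) has been studied through
particular deformed commutators, with the conclusion that it is either divergent or trivial
at fixed Newton constant.
We assume only the uncertainty inequality and the superposition principle.
We prove that they select a preferred momentum $b$ and enforce the bound
$\Delta x\ge\beta\,\gn\,|\ev{p}-b|/2$, which is optimal and independent of $\hbar$.
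The classical limit is therefore never trivial, and we characterize the position spreads
that can survive in it.
We also show that position and momentum operators obeying the GUP are incompatible with
exact free fall, whatever their commutator, if sharp velocities can be prepared.
An unsharp position observable instead realizes the GUP with canonical commutators and
exact free fall in uniform fields.
Its classical limit has undeformed Poisson brackets and only a tidal correction, for which
the perihelion of Mercury requires $\beta\lesssim 5\times10^{12}$ rather than
$\beta\lesssim10^{-66}$.
\end{abstract}

\maketitle

\section{Equivalence Principle and boost invariance}

In the Newtonian regime, the weak Equivalence Principle (EP) reduces to Galileo's
law~\cite{weinberg}: in a uniform field $g$, the mean position of any body evolves as
\be
\ev{x}_t=\ev{x}_0+t\,\ev{v}_0+\frac{g\,t^2}{2}\ ,
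\label{galileo}
\ee
where $v$ is the velocity.\footnote{We set $c=1$ and keep $\hbar$, the Newton constant
$\gn$ and the Planck mass $\mpl=\sqrt{\hbar/\gn}$.}
The structure of the body only shows up in non-uniform fields, through tidal couplings.
Stronger forms of the EP also demand that local experiments cannot reveal the velocity of
the laboratory.
In particular, a Galilean boost must shift the momentum and leave the distribution of the
position unchanged.
Ordinary quantum mechanics has both properties.
\par
Both are known to be at risk when the canonical commutator is deformed so as to produce a
GUP.
The corresponding Poisson brackets give mass dependent accelerations~\cite{benczik,CS},
unless the deformation is tuned to the mass of each particle~\cite{tkachuk}.
Standard boost invariance is broken in broad classes of deformed
algebras~\cite{bruneton,fate,problems}.
Casadio and Scardigli~\cite{CS} further showed that the usual deformed commutator has no
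limit for $\hbar\to0$ at fixed $\gn$ for moving bodies.
They proposed a state dependent commutator in its place, and found that the resulting
brackets either diverge or are undeformed.
The review~\cite{review} accordingly reports that GUP effects appear to dissolve in this
limit, and that deformed brackets arise if $\mpl$ is held fixed instead.
\par
These results concern commutators, whereas the arguments which motivate the
GUP~\cite{ACV,maggiore,FS,adler} only suggest an inequality.
Here we determine what follows from the inequality alone.
We shall find that boost invariance is always lost and that a classical effect always
remains, but that Galileo's law and the standard brackets can both be kept.

\section{Generalized uncertainty principle}

We consider the relation
\be
\Delta x\,\Delta p\ge\frac{\hbar}{2}\left(1+\beta_0\,\Delta p^2\right)\ ,
\label{gup}
\ee
with $\beta_0=\beta/\mpl^2>0$.\footnote{For $\beta\le0$, Eq.~\eqref{gup} already holds in
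ordinary quantum mechanics.}
In three dimensions, $x$ and $p$ are the components along a fixed direction.
In terms of the constant
\be
\kappa\equiv\frac{\hbar\,\beta_0}{2}=\frac{\beta\,\gn}{2}\ ,
\ee
which does not contain $\hbar$, Eq.~\eqref{gup} is equivalent to
\be
\Delta x^2\ge\frac{\hbar^2}{4\,\Delta p^2}+\hbar\,\kappa+\kappa^2\,\Delta p^2\ .
\label{gup2}
\ee
The standard way to obtain it is the commutator of Kempf, Mangano and Mann~\cite{KMM},
\be
[\hat x,\hat p]=i\,\hbar\left(1+\beta_0\,\hat p^2\right)\ ,
\label{kmm}
\ee
which actually yields Eq.~\eqref{gup} with the extra term $\beta_0\ev{p}^2$ inside the
brackets.
This term depends on the frame and is the source of the divergence found in
Ref.~\cite{CS}.
It is natural to ask whether a better choice of observables could remove all dependence on
$\ev{p}$.
\par
We call a {\em realization\/} of the GUP any complex linear space ${\cal D}$ of state
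vectors, on which the moments $\ev{x}$, $\ev{x^2}$, $\ev{p}$ and $\ev{p^2}$ are given by
Hermitian forms, and such that Eq.~\eqref{gup} holds for every unit vector
$\psi\in{\cal D}$.
This covers arbitrary observables with finite second moments, including positive operator
valued measures (POVMs)~\cite{busch}.
We speak of an {\em operator realization\/} if
\be
\ev{x}=(\psi,\hat x\,\psi)\ ,
\qquad
\ev{x^2}=\|\hat x\,\psi\|^2\ ,
\label{oper}
\ee
and likewise for $p$, with $\hat x$ and $\hat p$ symmetric on a dense ${\cal D}$.
No commutator, symmetry or Hamiltonian is assumed.
\par
Take any realization, fix a point $a$, and define
\be
u&=&\ev{(x-a)^2}-\hbar\,\kappa-\kappa^2\,\ev{p^2}\ ,
\nonumber\\
w&=&\ev{p}\ .
\ee
Let $W$ be the set of pairs $(u,w)$ obtained from the unit vectors of ${\cal D}$.
This set is convex, by the Toeplitz--Hausdorff theorem~\cite{TH}.
Indeed, the pure states in the span of two independent vectors form a Bloch sphere, on
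which $(u,w)$ is an affine map into the plane.
The sphere then has the same image as the solid ball, and that image is convex.
\par
Since $\ev{(x-a)^2}\ge\Delta x^2$, Eq.~\eqref{gup2} gives $u+\kappa^2\,w^2>0$ on $W$.
Hence $W$ does not meet the convex set
\be
C=\{(u,w):\ u+\kappa^2\,w^2\le0\}\ .
\ee
Two disjoint convex sets in the plane can be separated by a line.
There are therefore $(\alpha,\gamma)\ne(0,0)$ and $\delta$ such that
$\alpha\,u+\gamma\,w\ge\delta$ on $W$ and $\alpha\,u+\gamma\,w\le\delta$ on $C$.
On $C$, $u$ is unbounded below and $w$ takes all real values.
This excludes $\alpha\le0$, so we can set $\alpha=1$ and write $\gamma=2\,\kappa^2\,b$.
The maximum of $u+\gamma\,w$ on $C$ is $\kappa^2\,b^2$, whence
\be
u+2\,\kappa^2\,b\,w\ge\kappa^2\,b^2
\quad{\rm on}\ W\ .
\ee
Restoring the moments, we have proved the following.\footnote{The same separation argument
underlies the S-lemma of optimization theory~\cite{polik}.
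Convex methods were applied to the uncertainty regions of given deformed algebras in
Ref.~\cite{abdel}.}
\par\medskip\noindent
{\bf (A)} {\em In every realization of the GUP, and for every point $a$, there is a
momentum $b(a)$ such that all states satisfy}
\be
\ev{(x-a)^2}\ge\hbar\,\kappa+\kappa^2\,\ev{[p-b(a)]^2}\ .
\label{A}
\ee
\par\medskip
Choosing $a=\ev{x}$, we obtain
\be
\Delta x^2\ge\hbar\,\kappa+\kappa^2\left[\Delta p^2+\left(\ev{p}-b\right)^2\right]\ .
\label{A2}
\ee
A dependence on the mean momentum is thus contained in Eq.~\eqref{gup} itself, although it
is not visible there.
We show in Section~\ref{S:fall} that the bound~\eqref{A} is optimal.
By the triangle inequality, any two states with the same mean position obey
\be
\Delta x_1+\Delta x_2\ge\kappa\left|\ev{p}_1-\ev{p}_2\right|\ .
\label{pair}
\ee
If the realization is invariant under translations, we can take $b(a)=b(0)$ for all $a$,
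and Eq.~\eqref{pair} holds for any two states.
\par
A Galilean boost would make the right hand side of Eq.~\eqref{pair} arbitrarily large
without changing the left hand side.
Consequently, no realization of the GUP is boost invariant, and $b$ plays the role of the
momentum of a body at rest in a preferred frame.
\par
Linearity was only used to show that $W$ is convex.
If Eq.~\eqref{gup} is required to hold for random mixtures of preparations, convexity
follows from the rules of probability, and (A) remains true.
Nonlinear models, such as that of Ref.~\cite{rudnicki}, can thus only evade (A) by
exempting mixtures from the GUP.

\section{GUP and Classical Mechanics}

In Ref.~\cite{CS}, the limit $\hbar\to0$ is taken at fixed $\beta$ and $\gn$, that is at
fixed $\kappa$, along states for which $\ev{p}$ converges and $\Delta p\to0$.
The commutator~\eqref{kmm} then gives a bracket which diverges like $p^2/\hbar$.
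\par
This divergence cannot be cured by changing the function of $\hat p$.
Let $[\hat x,\hat p]=i\,\hbar\,f(\hat p)$, with $f$ smooth, positive and allowed to depend
on $\hbar$.
We use the usual representation $\hat x=i\,\hbar\,f\,\partial_p$ on
$L^2(\mathbb{R},\dd p/f)$, with ${\cal D}$ containing the smooth functions of compact
support.
In the variable $k=\int\dd p/f$, one has $\hat x=i\,\hbar\,\partial_k$, and a bounded
interval $I$ of momenta has length $L=\int_I\dd p/f$.
The infimum of $\|\hat x\,\psi\|^2$ over unit vectors supported in $I$ is the lowest
Dirichlet eigenvalue $(\pi\,\hbar/L)^2$ (compare Refs.~\cite{abdel,cutoff}).
If the GUP holds, Eq.~\eqref{A} with $a=0$ therefore implies
\be
\int_I\frac{\dd p}{f(p)}\le\frac{\pi\,\hbar}{\kappa\;{\rm dist}(I,b)}\ .
\label{harm}
\ee
For every $f$ compatible with the GUP, the harmonic mean of the would-be bracket grows at
least like $\hbar^{-1}$ on any interval which stays away from $b$.
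\par
The alternative proposed in Ref.~\cite{CS} is
\be
[\hat x,\hat p]=i\,\hbar\left[1+\beta_0\left(\hat p^2-\ev{p}^2\right)\right]\ ,
\label{sd}
\ee
which formally reduces to the standard bracket for suitable states.\footnote{No linear
operators satisfy Eq.~\eqref{sd} in the mean for all states.
If they did, both $\ev{p}$ and $\ev{p}^2$ would be affine on every Bloch sphere.
Then $\ev{p}$ would be constant, and the commutator would vanish.}
However, classical mechanics also needs states which are localized at the points of phase
space.
Let us say that a family of realizations, labelled by $\hbar$, has {\em classical width\/}
$\sigma(x,p)$ if, for every $(x,p)$, it contains states such that
\be
\ev{x}\to x\ ,
\quad
\ev{p}\to p\ ,
\nonumber\\
\Delta p\to0\ ,
\quad
\Delta x\to\sigma(x,p)<\infty\ ,
\label{width}
\ee
for $\hbar\to0$.
Ordinary point mechanics corresponds to $\sigma=0$.
The algebra~\eqref{kmm} has no classical width, because it implies
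$\Delta x\ge\kappa\,\ev{p}^2/\Delta p$.
\par
Suppose a classical width exists, fix $a$, and let $b_\hbar(a)$ be the momentum in (A).
Inserting the states~\eqref{width} for any one phase space point in Eq.~\eqref{A}, we see
that $b_\hbar(a)$ stays bounded.
It then converges to some $b(a)$ along a sequence $\hbar_n\to0$.
Along this same sequence, the states for an arbitrary point give
\be
\sigma^2(x,p)+(x-a)^2\ge\kappa^2\,[p-b(a)]^2\ .
\label{B}
\ee
\par
This is in fact the only restriction.
Let $\sigma\ge0$ be continuous and polynomially bounded, and let it satisfy Eq.~\eqref{B}
for some function $b$.
We take for ${\cal D}$ the Schwartz space, with canonical operators $\hat q$ and $\hat p$,
and keep $\hat p$ as the momentum.
Let $|x',p'\rangle$ be the coherent states with $\Delta q^2=\hbar\,\kappa/2$ and
$\Delta p^2=\hbar/(2\,\kappa)$.
The Husimi density
\be
Q(x',p')=\frac{|\langle x',p'|\psi\rangle|^2}{2\,\pi\,\hbar}
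\ee
defines a POVM~\cite{busch}.
Its marginals are the distributions of $\hat q$ and $\hat p$, convolved with centred
Gaussians of the two variances just given.
We define the position as the outcome
\be
x=x'\pm\sqrt{\sigma^2(x',p')+\hbar\,\kappa}\ ,
\ee
where the two signs are equally likely.
With $a=\ev{x}=\ev{q}$, its variance is
\be
\Delta x^2=\hbar\,\kappa+\int\dd x'\,\dd p'\,Q\left[(x'-a)^2+\sigma^2\right]\ .
\label{varQ}
\ee
We can bound the integral in two ways.
Dropping $\sigma^2$ and using the Heisenberg relation for $\Delta q$ gives the first line
below, while Eq.~\eqref{B} gives the second:
\be
\Delta x^2&\ge&\frac32\,\hbar\,\kappa+\frac{\hbar^2}{4\,\Delta p^2}\ ,
\nonumber\\
\Delta x^2&\ge&\frac32\,\hbar\,\kappa+\kappa^2\,\Delta p^2\ .
\ee
The product of the two $\Delta p$-dependent terms is $(\hbar\,\kappa/2)^2$, so the smaller
one is at most $\hbar\,\kappa/2$.
The stronger of the two bounds thus implies Eq.~\eqref{gup2}, and we have a realization.
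Finally, for $\psi=|x,p\rangle$, the density $Q$ is a Gaussian centred at $(x,p)$ with
variances of order $\hbar$.
Eq.~\eqref{varQ} then yields $\Delta x\to\sigma(x,p)$, and all of Eq.~\eqref{width} holds.
\par\medskip\noindent
{\bf (B)} {\em Every classical width satisfies Eq.~\eqref{B} for all $x$, $p$ and $a$,
with some function $b$.
Conversely, every continuous and polynomially bounded $\sigma\ge0$ with this property is
the classical width of a family of realizations.}
\par\medskip
In particular, setting $a=x$,
\be
\sigma(x,p)\ge\frac{\beta\,\gn}{2}\,|p-b(x)|\ .
\label{B2}
\ee
For widths that do not depend on $x$, Eq.~\eqref{B} is equivalent to Eq.~\eqref{B2} with
a constant $b$.
At each position, at most one value of the momentum admits a pointlike classical state.
Hence no realization of the GUP reduces to ordinary point mechanics at fixed $\gn$.
Even when the brackets are undeformed, a moving body retains a spread of order $\beta$
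times its gravitational radius times its speed.

\section{GUP and free fall}
\label{S:fall}

We now turn to the weak EP, starting from operator realizations.
Let the evolution in a uniform field $g\ne0$ be given by unitary operators $\hat U(t)$
which map ${\cal D}$ into itself.
We assume that Galileo's law~\eqref{galileo} holds for all states and all real $t$, with
a symmetric operator $\hat v$ on ${\cal D}$.
We also assume that the falling body gains momentum, in the sense that
\be
\liminf_{t\to\pm\infty}\frac{\ev{p}_t}{g\,t}\ge m>0\ .
\label{mass}
\ee
This holds, for instance, if $\ev{p}_t=m\,\dd\ev{x}_t/\dd t$.
\par
By polarization and the density of ${\cal D}$, Eq.~\eqref{galileo} becomes the operator
identity
\be
\hat U^\dagger(t)\,\hat x\,\hat U(t)=\hat x+t\,\hat v+\frac{g\,t^2}{2}
\ee
on ${\cal D}$.
Eq.~\eqref{oper} and the triangle inequality then give
\be
\Delta x_t\le\Delta x_0+|t|\,\Delta v\ ,
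\label{spread}
\ee
where $\Delta v$ refers to the initial state.
The mean trajectory has its turning point at $t_0=-\ev{v}_0/g$, and passes through the same
height at the times $t_0\pm s$.
By Eq.~\eqref{mass}, the mean momenta at these times differ by at least
$[2\,m-o(1)]\,|g|\,s$ for large $s$.
Eqs.~\eqref{pair} and \eqref{spread} therefore imply
\be
\Delta x_0+(|t_0|+s)\,\Delta v\ge\kappa\,[m-o(1)]\,|g|\,s\ .
\ee
Dividing by $s$ and letting $s\to\infty$, we find that every state has
$\Delta v\ge\kappa\,m\,|g|$.
This is impossible if $\hat v$ is essentially self-adjoint on ${\cal D}$, since
${\cal D}$ then contains approximate eigenvectors of $\hat v$.
\par\medskip\noindent
{\bf (C)} {\em No operator realization of the GUP which contains states with arbitrarily
small $\Delta v$ can satisfy Eqs.~\eqref{galileo} and \eqref{mass}, for any $g\ne0$, any
commutator and any Hamiltonian.}
\par\medskip
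The proof relies on Eq.~\eqref{oper}, which fixes the second moment of the position in
terms of the first.
This suggests using an unsharp position.
POVMs were introduced in this context by Lake and collaborators~\cite{lake1,lake2}, and a
related Galilean invariant model was given in Ref.~\cite{kazemi}.
In those works the blur of the position is independent of the momentum.
Such a blur gives a minimum length and can reproduce Eq.~\eqref{gup} to first order in
$\beta_0\,\Delta p^2$, but by (A) it cannot enforce Eq.~\eqref{gup} in all states.
The missing ingredient is a blur along the momentum.
\par
Let $\hat{\bm q}$ and $\hat{\bm p}$ be canonical operators on $L^2(\mathbb{R}^3)$, let
${\cal D}$ be the Schwartz space, and define
\be
\hat{\bm\xi}_\pm=\hat{\bm q}\pm\kappa\,\hat{\bm p}\ .
\ee
For a body of mass $m$, these are the freely evolved positions at the times $\pm T$, with
\be
T=\kappa\,m=\frac{\beta\,\gn\,m}{2}\ .
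\ee
For each sign, the three components commute.\footnote{Averages over a random evolution time
are familiar from models of intrinsic decoherence~\cite{milburn}.
Here they enter the definition of the position, and the evolution remains unitary.}
We define the position $\bm x$ as the result of measuring $\hat{\bm\xi}_+$ or
$\hat{\bm\xi}_-$ with equal probability, and adding an independent centred Gaussian vector
$\bm y$ of variance $\hbar\,\kappa$ per component.
A function $F(\bm x)$ is thus represented by the operator
\be
\hat F=\frac12\left[\tilde F(\hat{\bm\xi}_+)+\tilde F(\hat{\bm\xi}_-)\right]\ ,
\label{povm}
\ee
where $\tilde F(\bm z)$ is the average of $F(\bm z+\bm y)$ over $\bm y$.
This POVM is covariant under translations, rotations and parity.
Along any direction, the terms linear in $\kappa\,\hat p$ cancel, so that
$\ev{x}=\ev{q}$ and
\be
\ev{(x-a)^2}=\ev{(q-a)^2}+\hbar\,\kappa+\kappa^2\,\ev{p^2}\ .
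\label{mom}
\ee
The Heisenberg relation for $\Delta q$ now gives
\be
\Delta x^2\ge\frac{\hbar^2}{4\,\Delta p^2}+\hbar\,\kappa+\kappa^2\,\Delta p^2
+\kappa^2\,\ev{p}^2\ .
\ee
The GUP therefore holds for all states and in all directions.
It is saturated, for every value of $\Delta p$, by the minimum uncertainty Gaussians with
$\ev{p}=0$.
\par
Eq.~\eqref{mom} also shows that (A) is optimal.
Gaussians centred at $a$ with $\ev{p}\to\pm\infty$ rule out any coefficient larger than
$\kappa^2$ in Eq.~\eqref{A}, and force $b=0$ for that coefficient.
The limit $\Delta q\to0$ then rules out any constant larger than $\hbar\,\kappa$.
\par
Moreover, the moments~\eqref{mom} are essentially the only ones with these properties.
In one dimension, consider any realization on the Schwartz space with the standard
momentum, $\ev{x}=\ev{q}$, and $\ev{x^2}=\ev{q^2}+N(\psi,\psi)$, where $N$ is a continuous
Hermitian form.
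Suppose the GUP is saturated by one minimum uncertainty Gaussian of mean momentum $b$, and
by all its translates $\psi_a$.
We write $N=R+N_b$, where $N_b$ is the form of $\hbar\,\kappa+\kappa^2\,(\hat p-b)^2$.
Eq.~\eqref{gup2} then reads
\be
\left[\Delta q^2-\frac{\hbar^2}{4\,\Delta p^2}\right]
+\kappa^2\left(\ev{p}-b\right)^2+R(\psi,\psi)\ge0\ .
\ee
The first two terms and the total are non-negative and vanish at $\psi_a$, so they are
stationary there.
Hence $R(\psi,\psi)$ vanishes and is stationary at $\psi_a$, which means that
$R(\phi,\psi_a)=0$ for all $\phi$.
The translates of a Gaussian span a dense subspace of the Schwartz space, because its
Fourier transform has no zeros.
We conclude that $R=0$, which is Eq.~\eqref{mom} with $p$ shifted by $b$.
\par
For the dynamics, we let external fields couple to the position observable~\eqref{povm},
\be
\hat H=\frac{\hat{\bm p}^2}{2\,m}
+\frac12\left[\tilde V(\hat{\bm\xi}_+)+\tilde V(\hat{\bm\xi}_-)\right]\ .
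\label{H}
\ee
In a uniform field, $V=-m\,\bm g\cdot\bm x$, the potential term is just
$-m\,\bm g\cdot\hat{\bm q}$.
The Hamiltonian is then the ordinary one, and Eq.~\eqref{galileo} holds exactly for every
state and every mass.
\par
More generally, let $V$ be smooth, with all derivatives of order two and higher bounded.
This includes the Newtonian potential of a smooth source of finite size.
Then $\hat H$ is the Weyl quantization of a real symbol with the same property.
Such operators are essentially self-adjoint on the Schwartz space, which is preserved by
the evolution~\cite{robert}.
The Heisenberg equations read
\be
\frac{\dd\hat{\bm q}}{\dd t}&=&\frac{\hat{\bm p}}{m}
+\frac{\kappa}{2}\left[\nabla\tilde V(\hat{\bm\xi}_+)-\nabla\tilde V(\hat{\bm\xi}_-)\right]\ ,
\nonumber\\
\frac{\dd\hat{\bm p}}{\dd t}&=&
-\frac12\left[\nabla\tilde V(\hat{\bm\xi}_+)+\nabla\tilde V(\hat{\bm\xi}_-)\right]\ .
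\label{heis}
\ee
With $\tilde V$ replaced by $V$, these are the Hamilton equations for
\be
h=\frac{\bm p^2}{2\,m}
+\frac12\left[V(\bm q+\kappa\,\bm p)+V(\bm q-\kappa\,\bm p)\right]\ ,
\label{h}
\ee
with the {\em undeformed\/} brackets $\{q_i,p_j\}=\delta_{ij}$.
\par
To prove that Eq.~\eqref{h} is the classical limit, we compare the two evolutions, in the
spirit of Hepp~\cite{hepp}.
Let $\bm q(t)$ and $\bm p(t)$ be a trajectory of $h$, fix a constant $\lambda\ge\kappa$,
and set
\be
d(t)=\|[\hat{\bm q}(t)-\bm q(t)]\,\psi\|
+\lambda\,\|[\hat{\bm p}(t)-\bm p(t)]\,\psi\|\ ,
\ee
where squared norms are summed over components.
If $K$ bounds the norm of the Hessian of $V$, and $\epsilon=\sqrt{3\,\hbar\,\kappa}$, we
have
\be
|\nabla\tilde V(\bm z)-\nabla V(\bm z')|\le K\left(|\bm z-\bm z'|+\epsilon\right)\ .
\ee
The spectral theorem for the commuting components of $\hat{\bm\xi}_\pm(t)$ then yields
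\be
\|[\nabla\tilde V(\hat{\bm\xi}_\pm)-\nabla V(\bm q\pm\kappa\,\bm p)]\,\psi\|
\le K\,(d+\epsilon)\ .
\ee
Subtracting the classical equations from Eq.~\eqref{heis} and integrating, we find for
$t\ge0$
\be
d(t)\le d(0)+\Gamma\int_0^t\dd t'\,[d(t')+\epsilon]\ ,
\ee
with $\Gamma=1/(\lambda\,m)+2\,\lambda\,K$, and similarly for $t<0$.
Gronwall's inequality finally gives
\be
d(t)\le[d(0)+\epsilon]\,e^{\Gamma\,|t|}\ .
\label{gron}
\ee
For Gaussian packets with $\Delta q$ and $\Delta p$ of order $\sqrt\hbar$, centred at the
classical initial data, $d(t)$ is thus of order $\sqrt\hbar$ on every bounded time
interval.
By Eq.~\eqref{mom}, $\Delta x\to\kappa\,|p(t)|$ along each direction, which saturates
Eq.~\eqref{B2}.
If $\mpl$ is held fixed instead of $\gn$, then $\kappa=\hbar\,\beta_0/2\to0$.
Since Eq.~\eqref{gron} is uniform in $\kappa\le\lambda$, the limit is then plain Newtonian
mechanics.
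\par\medskip\noindent
{\bf (D)} {\em The observable~\eqref{povm} realizes the GUP with canonical commutators and
saturates it for every $\Delta p$.
With the Hamiltonian~\eqref{H}, it obeys Galileo's law exactly.
Its classical limit at fixed $\gn$ is given by Eq.~\eqref{h}, with standard Poisson
brackets and the minimal width $\sigma=\kappa\,|p|$.}
\par\medskip
The GUP therefore does not imply deformed Poisson brackets in either of the two limits.
For $V=m\,V_{\rm N}$ and $\bm v=\bm p/m$, the leading correction to the Newtonian
Hamiltonian is
\be
\delta h=\frac{m\,T^2}{2}\,v_i\,v_j\,\partial_i\partial_jV_{\rm N}\ .
\label{dh}
\ee
It depends on the mass, but it only couples to the tidal field.
It is the quadrupole energy of a dumbbell of half-length $T\,|\bm v|$ aligned with the
motion.

\section{Experimental bounds and conclusions}

Following Ref.~\cite{CS}, we now suppose that the same $\beta$ applies to the centre of
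mass of any body.
This is an additional hypothesis, since composite bodies may have a much smaller effective
parameter~\cite{quesne,amelino,review}, and the estimates below depend on it.
\par
Let us first apply Eq.~\eqref{dh} to a planet, with $V_{\rm N}=-\gn\,M/r$ and the Sun
treated as an external source at rest in the preferred frame.
Along a Keplerian orbit,
\be
v_i\,v_j\,\partial_i\partial_jV_{\rm N}
=\frac{\dd^2V_{\rm N}}{\dd t^2}+|\nabla V_{\rm N}|^2\ ,
\ee
and the first term drops out over one period.
Let $j$ and ${\cal E}$ be the angular momentum and energy per unit mass.
The semi-latus rectum is $\rho=j^2/(\gn M)$, and the eccentricity obeys
$e^2=1+2\,{\cal E}\,j^2/(\gn M)^2$.
Using $\dd t=r^2\,\dd\varphi/j$, we obtain
\be
\oint\frac{\delta h}{m}\,\dd t
=\frac{\pi\,T^2\,(\gn M)^4}{j^5}\left(1+\frac{e^2}{2}\right)\ .
\ee
To first order in $\delta h$, the perihelion shift per orbit $\delta\varphi$ is the
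derivative of this expression with respect to $j$ at fixed ${\cal E}$~\cite{landau}.
Relative to the shift $\delta\varphi_{\rm GR}=6\,\pi\,\gn M/\rho$ of General Relativity,
it is
\be
\frac{\delta\varphi}{\delta\varphi_{\rm GR}}
=-\left(\frac{\beta\,\gn\,m}{2\,\rho}\right)^2\left(1+\frac{e^2}{4}\right)\ .
\ee
For Mercury, $\gn\,m\simeq2.5\times10^{-4}\,$m and $\rho\simeq5.5\times10^{10}\,$m.
Allowing for a relative deviation of $10^{-4}$~\cite{park}, we find
\be
\beta\lesssim5\times10^{12}\ ,
\ee
whereas deformed brackets lead to $\beta\lesssim10^{-66}$ for the same
planet~\cite{benczik,CS}.
\par
Eq.~\eqref{pair} also provides a test which holds in every translation invariant
realization and involves no dynamics.
If a body is localized within $\Delta x$ at two points of its orbit, where its velocity
along $x$ differs by $2\,v$, then
\be
\beta\le\frac{2\,\Delta x}{\gn\,m\,v}\ .
\ee
For example, the binary pulsar J1909$-$3744 has $\gn\,m\simeq2\,$km, a line of sight
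velocity amplitude $v\simeq9\times10^{-5}$, and pulses $43\,\mu$s wide~\cite{jacoby}.
If the arrival times sample the position which enters the GUP, the pulse width limits
$\Delta x$ to about $13\,$km, and suggests $\beta\lesssim10^{5}$.
This is only an order of magnitude estimate, since we have not modelled the emission.
\par
Both values leave room for $\beta\sim1$, and hence for a minimum length at the Planck
scale.
In Ref.~\cite{CS}, the direct effect of the GUP on test bodies was found to exclude any
sizeable effect on the source metric, the latter being proportional to
$\sqrt{|\beta|}$~\cite{SC}.
We now see that this conflict of magnitudes belongs to the commutator~\eqref{kmm}, and
not to the GUP.
The model~\eqref{povm} is non-relativistic and describes a single body.
Like the deformed algebras, it postulates which observable is the position, and we have
not derived it from a theory of quantum gravity.
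\par
The statements (A), (B) and (C) do not depend on that model.
The GUP always breaks boost invariance and never reduces to point mechanics at fixed
$\gn$.
It is compatible with Galileo's law and sharp velocities only if the position is an
unsharp observable, and (D) shows that this possibility is realized.

\end{document}
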